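\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,comma]{natbib}
\setenumerate{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Char}[1]{\mathbf{1}\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title{Anything Goes under Random Attention and Utility}
\author{Claude}
\date{Autonomous unpublished manuscript}
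\maketitle

\begin{abstract}
We determine how much menu variation is needed before the random attention and utility model (RAUM) of \citet{KA} restricts choice. Every stochastic choice data set on $M$ menus is within $3\kappa$ of a RAUM, where $\kappa$ is at most the sum of the $\lfloor\log_2M\rfloor$ largest market shares. This bound is tight up to a constant. If $\kappa$ is small and no share varies across menus by more than a fixed factor, the fit is exact, and the data are nearly uninformative about preferences and welfare. When no share exceeds $\delta$, a violation of a given size takes two menus under random utility, $\Theta(1/\delta)$ menus if attention is independent of preferences, and $2^{\Theta(1/\delta)}$ menus under RAUM.
\end{abstract}

\section{Introduction}
The random utility model (RUM) lets an analyst test rationality and learn about a population's preferences by watching choice shares respond to changes in the menu \citep{MR}. It assumes that decision makers (DMs) look at everything on offer. The random attention model (RAM) of \citet{CMMS} replaces this assumption with a monotonicity condition on consideration sets, but gives all DMs the same preference. \citet{KA} join the two in the random attention and utility model (RAUM). Preferences are heterogeneous, attention is monotone and may be correlated with preferences, and the analyst needs to observe only some of the menus. RAUM is meant to support testing, recovery of preferences, and welfare analysis under very weak assumptions.

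Whether it can do so depends on how much it rules out. This question matters most in markets with many products, where limited attention is most plausible and where the observed menus are a tiny fraction of the possible ones. It cannot be settled by computation there, because the linear program that describes RAUM has variables for every preference order.

This paper shows that the empirical content of RAUM is bounded by a concentration ratio. Let $d$ be the Vapnik--Chervonenkis (VC) dimension of the collection of observed menus. With $M$ menus, $d\le\log_2M$. Let $\kappa$ be the sum of the $d$ largest market shares among alternatives whose availability varies. We prove that \emph{every} data set is within $3\kappa$ of a RAUM, in total variation and in all menus at once (Theorem~\ref{thm:approx}). The number of alternatives does not enter the bound. If $\kappa$ is small and each share varies across menus by a bounded factor, the data are rationalized exactly, whatever the pattern of variation (Theorem~\ref{thm:exact}). The identified sets for pairwise preferences and for the fraction of DMs who miss their best alternative then approach the whole unit interval as shares become small (Theorem~\ref{thm:id}).

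These results are sharp. The bound $3\kappa$ is attained up to a constant for every $d\ge2$ (Theorem~\ref{thm:sharp}). The difficulty also lies in the number of menus rather than in the model being vacuous. There are data on $n$ alternatives that are almost as far from RAUM as data can be, and yet are rationalized exactly on \emph{every} collection of up to $2^{\Omega(n)}$ menus (Theorem~\ref{thm:local}). Finally, we trace the difficulty to the correlation between attention and preferences. Without it, linearly many menus suffice (Proposition~\ref{prop:ind}).

The closest work is \citet{KA}. They show that stability of preferences and monotonicity of attention are each vacuous alone, and they give a four-alternative data set that violates the two together. They also note that regular data reveal nothing about preferences, whereas irregular data reveal something. Our results apply to highly irregular data and show how little that can be. \citet{MNO} introduce attention filters, and \citet{dCR} characterize them on incomplete deterministic data. All the populations that we construct are mixtures of attention filters, so our rationalizations also apply to any model that contains these mixtures.

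Other papers obtain identification with heterogeneous preferences by adding structure or data. \citet{ABKK} assume that attention is independent of preferences and restrict its form. \citet{CCMM} use an observed list, \citet{BCMT} a lower bound on the size of consideration sets, \citet{AA} price variation, and \citet{DMMPT} joint choices from several menus. Our results give a reason why something of this kind is needed in large markets.

We also contribute to work on the power of revealed preference tests \citep{Bronars,Selten,BC}. \citet{CT} show that, for a fixed number of budgets, the fraction of demands that satisfy the generalized axiom of revealed preference tends to one as the number of goods grows. Their result concerns most data sets. Ours concerns all data sets with small shares and allows exponentially many menus. In this respect it resembles the Sonnenschein--Mantel--Debreu theorem \citep{Debreu}, in which individual restrictions disappear under aggregation.

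The proofs borrow two tools. The first is the one-inclusion prediction rule of \citet{HLW}, which we use to bound an average prediction error in the manner of \citet{Haussler}. The second is the coupling of many distributions through one family of exponential clocks, as in \citet{LEG}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:main} gives the rationalization theorems. Section~\ref{sec:id} turns to preferences and welfare. Section~\ref{sec:menus} proves sharpness and discusses testing. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app:proofs} contains the proofs.

\section{Model}\label{sec:model}
There is a finite set $X$ of $n$ alternatives, and $U$ denotes the set of linear orders on $X$. A \emph{design} is a collection $\A$ of $M\ge1$ nonempty subsets of $X$, the observed menus. A \emph{data set} is a vector $\rho=(\rho_A)_{A\in\A}$, where $\rho_A\in\Delta(A)$ is a probability distribution on $A$. We set $\rho_A(a)=0$ for $a\notin A$. For any vector $u$ on $X$ we write $u(B)=\sum_{a\in B}u(a)$.

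An \emph{attention rule} $\mu$ assigns to every nonempty $A\subseteq X$, observed or not, a distribution $\mu(\cdot|A)$ over the nonempty subsets of $A$. It is \emph{set-monotone} if $\mu(D|A)\ge\mu(D|B)$ whenever $D\subseteq A\subseteq B$.

\begin{definition}[RAUM]
A RAUM consists of $\pi\in\Delta(U)$ and a set-monotone attention rule $\mu_\succ$ for each $\succ\in U$. It generates the choice probabilities
\[
\sigma_A(a)=\sum_{\succ\in U}\pi(\succ)\sum_{D\subseteq A}\mu_\succ(D|A)\Char{a\text{ is $\succ$-best in }D}.
\]
It \emph{rationalizes} $\rho$ if $\sigma_A=\rho_A$ for all $A\in\A$.
\end{definition}

This is the set-monotone and stable RAUM of \citet{KA}, in the mixture form of their Section~3. RUM is the case $\mu_\succ(A|A)=1$, and RAM is the case of a degenerate $\pi$. We say that attention is \emph{independent} if $\mu_\succ$ does not depend on $\succ$.

Let $\R$ be the set of data sets on $\A$ that some RAUM rationalizes. We measure the size of a violation by
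\[
\dist(\rho)=\min_{\sigma\in\R}\max_{A\in\A}\norm{\rho_A-\sigma_A},
\]
where $\norm{p-q}=\frac12\sum_a\abs{p(a)-q(a)}\in[0,1]$ is the total variation distance.

The \emph{dimension} $d$ of the design is its VC dimension. It is the largest size of a set $J\subseteq X$ such that every subset of $J$ equals $A\cap J$ for some $A\in\A$. Thus $d$ is the largest number of alternatives that are observed in every pattern of availability. Always $d\le\log_2M$, and $d$ can be much smaller.

\begin{example}[Designs]
If the menus are nested, then $d\le1$. If each menu omits at most $s$ alternatives, as with stock-outs, then $d\le s$. If the menus are linear budget sets intersected with a finite $X\subset\mathbb{R}^L$, then $d\le L+1$, however many prices are observed.
\end{example}

Call an alternative \emph{variable} if it belongs to some but not all observed menus. Let $\bar\rho(a)=\max_{A\in\A}\rho_A(a)$ be the largest observed share of $a$.

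\begin{definition}[Concentration ratio]
For $u\in\mathbb{R}^X_+$, let $\kappa(u)$ be the maximum of $u(J)$ over sets $J$ of at most $d$ variable alternatives. The concentration ratio of $\rho$ is $\kappa=\kappa(\bar\rho)$.
\end{definition}

Alternatives that are always available, such as an outside option, do not enter $\kappa$ and may have shares of any size.

\section{Rationalizability of Unconcentrated Data}\label{sec:main}
Our first result places no assumption on the design or on the data.

\begin{theorem}\label{thm:approx}
Every data set satisfies $\dist(\rho)\le3\kappa$. If $\kappa<1$, then
\[
\dist(\rho)\le\frac{2\kappa}{1-\kappa}.
\]
In particular, if no variable alternative has a share above $\delta$, then $\dist(\rho)\le3\delta\log_2M$.
\end{theorem}

For instance, take a thousand menus and suppose that no variable product has a share above $0.1$ percent. Then $d\le9$, and some RAUM matches the data within $2$ percent in every menu. This holds even if removing a single product moves all demand to a different set of products.

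Here is the idea. Set-monotonicity restricts how a DM reacts to the removal of an alternative that she prefers to her choice. It leaves her free to react to alternatives that she ranks lower. So give each DM a short list $W$ of favorites, and let the availability of the other alternatives direct her attention within $W$. If she could infer the menu $A$ from $A\setminus W$, she could choose according to any prescribed $\rho_A$. No single list need permit this inference. For a random list, however, there is a rule that guesses which listed items are available with an expected number of errors of order $d$ times the probability of being listed. When shares are small, a list that contains a small fraction of the alternatives is enough to reproduce them. The proof in Appendix~\ref{app:approx} uses lists of all lengths at once, which makes the bound linear in $\kappa$.

A small error could still be detected in a large sample. The next result removes the error. Say that $\rho$ has \emph{spread at most} $K\ge1$ if $\rho_A(a)\ge\bar\rho(a)/K$ for all $a\in A\in\A$. That is, no alternative's share differs by more than a factor $K$ between two menus that contain it.

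\begin{theorem}\label{thm:exact}
If $\rho$ has spread at most $K$ and
\begin{equation}\label{eq:cond}
\kappa\le\frac{1}{16K\ln^2(4K)},
\end{equation}
then some RAUM rationalizes $\rho$.
\end{theorem}

The hypothesis says nothing about the direction in which shares move. If $\kappa\le0.007$, each product's share may move arbitrarily within a factor of two as the menu changes. Regularity, the requirement that shares not rise when the menu expands, may fail for every pair of nested menus. Since the fit is exact, a test of RAUM that has size $\alpha$ on the design $\A$ rejects such data with probability at most $\alpha$, whatever the number of DMs sampled.

\section{Partial Identification of Preferences and Welfare}\label{sec:id}
The \emph{identified set} for a feature of the population is the set of values that it takes over all RAUMs that rationalize $\rho$. We consider the distribution of preferences and the \emph{mistake rate} in a menu $A$,
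\[
m_A=\sum_{\succ}\pi(\succ)\sum_{D\subseteq A}\mu_\succ(D|A)\Char{\text{the $\succ$-best element of $A$ is not in $D$}}.
\]
This is the fraction of DMs who would gain from full attention, the welfare measure proposed by \citet{KA}.

\begin{theorem}\label{thm:id}
Let $\rho$ satisfy the hypotheses of Theorem~\ref{thm:exact}, and put $\lambda=1+\ln M+2\ln(4K)$.
\begin{enumerate}
\item For every $\pi^\circ\in\Delta(U)$, the identified set contains a distribution obtained by drawing an order from $\pi^\circ$ and moving a random set $V$ of alternatives to the top, where $\Prob(a\in V)\le\lambda\bar\rho(a)$ for all $a$. In particular, for $a\ne b$, the identified set for the fraction of DMs who prefer $a$ to $b$ contains
\[
[\lambda\bar\rho(a),\;1-\lambda\bar\rho(b)].
\]
\item If $A\in\A$ and $\bar\rho(a)\le1/(2\ln(4K))$ for all $a\in A$, then the identified set for $m_A$ contains
\[
\left[\frac1{2K},\;1-\frac1{2K}\right].
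\]
\end{enumerate}
\end{theorem}

A bound on the spread remains true when $K$ is raised, so part (ii) can be used with the largest $K$ that the hypotheses allow. Consider data sets with bounded spread and with all shares at most $\delta$, and let $\delta\ln(2M)\to0$. Then both intervals converge to $[0,1]$. The data cannot tell whether almost everyone or almost no one prefers $a$ to $b$. Nor can they tell whether almost everyone or almost no one chooses optimally.

Out-of-sample predictions are also uninformative. Appending an unobserved menu to the design raises $d$ by at most one. Hence any prediction for that menu is in the identified set, provided that the enlarged data set satisfies the hypotheses of Theorem~\ref{thm:exact}.

\section{How Many Menus Are Needed?}\label{sec:menus}
\subsection*{Sharpness of the Bounds}
One family of data sets gives several of our converses.

\begin{example}[Parity data]\label{ex:parity}
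Let $n\ge8$ be even, and split $X$ into halves $X_0$ and $X_1$. The \emph{designated half} of a menu $A$ is $X_j$ with $j=\abs A\bmod2$. The \emph{parity data} choose uniformly from the part of $A$ in its designated half. We use two designs. The design $\A_d$, with $2\le d\le n/4$, consists of all menus that omit at most $d$ alternatives, and has dimension $d$. For a fixed $x_1\in X_1$, the design $\A_*$ consists of $X$, the menus $X\setminus\{x\}$, and the menus $X\setminus\{x_1,x\}$. It has $2n$ menus and dimension at most $2$. On both designs, all shares are at most $4/n$.
\end{example}

\begin{theorem}\label{thm:sharp}
Let $n\ge8$ be even.
\begin{enumerate}
\item On $\A_d$, the parity data satisfy $\dist(\rho)\ge\dfrac{3d}{16n}\ge\dfrac{3\kappa}{64}$.
\item On $\A_*$, there is a data set with spread at most $K=12n$ and $\kappa\le96/K$ that no RAUM rationalizes.
\end{enumerate}
\end{theorem}

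So Theorem~\ref{thm:approx} is tight up to a constant, and condition \eqref{eq:cond} is tight up to a constant and the factor $\ln^2(4K)$.

Theorems~\ref{thm:approx} and~\ref{thm:exact} leave open that an experimenter could do better by including small menus, in which shares are necessarily large. The next result covers all designs. It also shows that the violations that go undetected can be as large as possible.

\begin{theorem}\label{thm:local}
For every $\varepsilon>0$ there is $\gamma>0$ such that, for all large $n$, some data set $\rho$ on all nonempty subsets of $X$ has both of the following properties.
\begin{enumerate}
\item For the choice probabilities $\sigma$ of any RAUM, the average of $\norm{\rho_A-\sigma_A}$ over all menus is at least $1-\varepsilon$.
\item The restriction of $\rho$ to any design of dimension at most $\gamma n$ is rationalized by a RAUM. In particular, this holds for every design with at most $2^{\gamma n}$ menus.
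\end{enumerate}
\end{theorem}

Hence, in any system of axioms for RAUM, every instance of an axiom that these data violate must involve more than $2^{\gamma n}$ menus.

\subsection*{Independent Attention}
Let $\dist_{\mathrm{ind}}$ be defined like $\dist$, with attention required to be independent.

\begin{proposition}\label{prop:ind}
The following hold.
\begin{enumerate}
\item If all shares are at most $\delta$, then some RAM is within $(M-1)\delta$ of $\rho$ in every menu. Hence $\dist_{\mathrm{ind}}(\rho)\le(M-1)\delta$.
\item On $\A_*$, the parity data satisfy $\dist_{\mathrm{ind}}(\rho)\ge1/6$, whereas $\dist(\rho)\le24/n$.
\end{enumerate}
\end{proposition}

We can now compare the models. For a given model, let $N$ be the smallest number of menus in a data set, over any $X$, that has all shares at most $\delta$ and is at distance at least $\varepsilon$ from the model.

\begin{corollary}\label{cor:table}
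For $0<\delta\le1/2$ and $0<\varepsilon\le3/64$, the number $N$ satisfies the following bounds.
\begin{center}
\begin{tabular}{lc}
\toprule
Model & Menus needed\\
\midrule
RUM & $N=2$\\
RAM, or RAUM with independent attention & $1+\varepsilon/\delta\le N\le8+8/\delta$\\
RAUM & $2^{\varepsilon/(3\delta)}\le N\le2^{4+4/\delta}$\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

Adding heterogeneous preferences to RAM does not change the order of $N$ if attention is independent of them. Allowing correlation makes $N$ exponential.

\subsection*{Statistical Testing}
Our results concern rationalizability on a given design, which is the hypothesis tested by \citet{KA}. The rationalizing population depends on the design. They therefore do not cover tests that draw menus at random and control size only on average over the draw. Such tests can have power where rationalizability has none. The proof of Theorem~\ref{thm:local}(i) exhibits an event whose probability, for a uniformly drawn menu, is near zero under every RAUM and near one under $\rho$. A few random menus thus suffice to reject that particular alternative. We do not know how many observations a randomized test needs to have power against all distant alternatives.

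\section{Conclusions}\label{sec:conclusion}
We have shown that RAUM can be violated only to the extent that demand is concentrated on about $\log_2M$ of the alternatives whose availability varies. This leaves room for informative tests in experiments with few alternatives and in markets with dominant products. With many small products, the model fits almost anything and says little about preferences or welfare unless exponentially many menus are observed. Restricting the dependence between attention and preferences restores testability with linearly many menus.

\appendix
\section{Proofs}\label{app:proofs}
\subsection{Preliminary Results}
In the variables $\pi(\succ)\mu_\succ(D|A)$, the RAUMs form a polytope. Choice probabilities, $\pi$, and mistake rates are linear in these variables. So $\R$ is compact and convex, and it remains so if we fix $\pi$ or bound a mistake rate. Likewise, identified sets are convex.

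An \emph{attention filter} assigns to each nonempty $S\subseteq X$ a nonempty $\Gamma(S)\subseteq S$ such that $\Gamma(S)\subseteq T\subseteq S$ implies $\Gamma(T)=\Gamma(S)$. A \emph{type} is a pair $(\succ,\Gamma)$, and it chooses the $\succ$-best element of $\Gamma(S)$. Any random type defines a RAUM, because $\mu_\succ(D|S)=\Prob(\Gamma(S)=D\mid\succ)$ is set-monotone.

We use the following facts about independent standard exponential variables $(E_x)_{x\in X}$. Let $p\in\mathbb{R}^X_+$ be nonzero, and read $E_x/0$ as $+\infty$. The minimizer of $E_x/p(x)$ equals $a$ with probability $p(a)/p(X)$. The minimum is independent of the minimizer and is exponential with rate $p(X)$. Given that the minimizer is $a$ and the minimum is $z$, the variables $E_x-zp(x)$, $x\ne a$, are independent standard exponentials.

The first lemma is due to \citet{CMMS}. Write $\sigma^\succ$ for the choice probabilities generated by $\succ$ and $\mu_\succ$.

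\begin{lemma}\label{lem:ram}
If $a\in A\subseteq B$ and $x\succ a$ for all $x\in B\setminus A$, then $\sigma^\succ_B(a)\le\sigma^\succ_A(a)$.
\end{lemma}
\begin{proof}
Every $D\subseteq B$ whose best element is $a$ is contained in $A$. Apply set-monotonicity to each such $D$.
\end{proof}

Fix $\succ$ and choices $c(A)\in A$. Let $H_A=\{x\in X:x\succ c(A)\}$. Say that $A$ \emph{shadows} $B\ne A$ if $A\setminus H_A=B\setminus H_A$. The next lemma is a special case of the characterization in \citet{dCR}.

\begin{lemma}\label{lem:extend}
If no menu in $\B\subseteq\A$ shadows another menu in $\B$, then some type $(\succ,\Gamma)$ chooses $c(A)$ from every $A\in\B$.
\end{lemma}
\begin{proof}
The intervals $I_A=\{S:A\setminus H_A\subseteq S\subseteq A\}$, $A\in\B$, are disjoint. Indeed, suppose that $S\in I_A\cap I_B$ with $A\neq B$ and $H_A\subseteq H_B$. Then $A\setminus H_B=S\setminus H_B=B\setminus H_B$, so $B$ shadows $A$. Define $\Gamma(S)=A\setminus H_A$ for $S\in I_A$, and $\Gamma(S)=S$ outside the intervals. This is an attention filter, and the best element of $\Gamma(A)$ is $c(A)$.
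\end{proof}

The \emph{one-inclusion graph} of a finite family of sets joins two members if they differ in exactly one element. \citet[Theorem~2.2]{HLW} prove that if the family has VC dimension at most $d$, the edges can be directed so that at most $d$ edges leave each vertex.

\begin{lemma}\label{lem:decode}
There are maps $g_W:2^{X\setminus W}\to2^X$, one for each $W\subseteq X$, with the following property. Let $u\in\mathbb{R}^X_+$, $t>0$, and $\beta=e^{t\kappa(u)}-1$. Let $W$ contain each $x$ independently with probability $1-e^{-tu(x)}$. Then, for all $A\in\A$ and $a\in X$, the guess $G=g_W(A\setminus W)$ satisfies
\[
\Prob(G\ne A)\le\beta,\qquad
\Prob\big(a\in W,\;G\setminus\{a\}\ne A\setminus\{a\}\big)\le\beta\,\Prob(a\in W).
\]
\end{lemma}
\begin{proof}
For every $V\subseteq X$, the family $\mathcal F_V=\{A\setminus V:A\in\A\}$ has VC dimension at most $d$. Direct its one-inclusion graph as above.

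Given $W$ and $R\subseteq X\setminus W$, let $g_W(R)$ agree with $R$ outside $W$. For $x\in W$, put $V=W\setminus\{x\}$ and consider the two candidates $R$ and $R\cup\{x\}$. If both lie in $\mathcal F_V$, select the one to which the edge between them points. If just one does, select it. If neither does, select $R$. Include $x$ in $g_W(R)$ if and only if the selected candidate contains $x$.

Fix $A\in\A$. Let $J_V$ be the set of $x\notin V$ such that the guess is wrong about $x$ when $W=V\cup\{x\}$. One of the two candidates is $A\setminus V$. So $x\in J_V$ only if an edge leaves $A\setminus V$ for the set that differs from it in $x$. Hence $J_V$ consists of at most $d$ variable alternatives, and
\[
\sum_{x\in J_V}(e^{tu(x)}-1)\le e^{tu(J_V)}-1\le\beta.
\]
The expected number of errors is therefore
\[
\sum_V\sum_{x\in J_V}\Prob(W=V\cup\{x\})=\sum_V\Prob(W=V)\sum_{x\in J_V}(e^{tu(x)}-1)\le\beta.
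\]
This gives the first bound. For the second, the errors at $x\ne a$ on the event $a\in W$ correspond to the terms with $a\in V$. These terms sum to at most $\beta\,\Prob(a\in W)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:approx}}\label{app:approx}
Assume that $\kappa<1$. The function $\sum_A\nu(A)\norm{\rho_A-\sigma_A}$ is continuous, convex in $\sigma\in\R$, and linear in $\nu\in\Delta(\A)$. By the minimax theorem, it suffices to fix $\nu$ and find $\sigma\in\R$ for which this function is at most $2\kappa/(1-\kappa)$.

\emph{Step 1: a random type.} Draw independent standard exponentials $E_x$. Let $\succ$ rank the alternatives from best to worst by increasing $E_x/\bar\rho(x)$, with those that have $\bar\rho(x)=0$ last in a fixed order. For $A\in\A$, let $c(A)$ minimize $E_x/\rho_A(x)$, and let $Z_A$ be the minimum. Then $c(A)$ has distribution $\rho_A$, and $Z_A$ is a standard exponential.

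For $V\subseteq X$, define
\[
h_A(V)=\nu\{B\in\A:B\ne A,\;B\setminus V=A\setminus V\},\qquad f_A(V)=\min\{\nu(A),h_A(V)\}.
\]
Both are nondecreasing in $V$, and $h_A(H_A)$ is the weight of the menus that $A$ shadows. For each $A$, mark $A$ if $\nu(A)\le h_A(H_A)$, and otherwise mark all menus that $A$ shadows. The marked menus have total weight at most $\sum_Af_A(H_A)$, and no unmarked menu shadows another. By Lemma~\ref{lem:extend}, some type chooses $c(A)$ from every unmarked menu. Let $\sigma\in\R$ be generated by this random type. Then $\norm{\rho_A-\sigma_A}\le\Prob(A\text{ is marked})$, so
\begin{equation}\label{eq:step1}
\sum_A\nu(A)\norm{\rho_A-\sigma_A}\le\sum_A\E f_A(H_A).
\end{equation}

\emph{Step 2: comparison with an independent list.} Let $W_z$ contain each $x$ independently with probability $1-e^{-z\bar\rho(x)}$. Condition on $c(A)=a$ and $Z_A=z$. If $x\succ a$, then
\[
\frac{E_x}{\bar\rho(x)}<\frac{E_a}{\bar\rho(a)}=\frac{z\rho_A(a)}{\bar\rho(a)}\le z,
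\]
and hence $E_x-z\rho_A(x)<z\bar\rho(x)$. The variables $E_x-z\rho_A(x)$, $x\ne a$, are conditionally independent standard exponentials. Thus $H_A$ is contained in a set distributed as $W_z\setminus\{a\}$. Since $f_A$ is nondecreasing,
\begin{equation}\label{eq:step2}
\E f_A(H_A)\le\int_0^\infty e^{-z}\,\E f_A(W_z)\,dz.
\end{equation}

\emph{Step 3: prediction errors.} Fix $V$, and group the menus into classes by the value of $A\setminus V$. For any member $A_0$ of a class $\mathcal C$, we have $f_{A_0}(V)\le\nu(\mathcal C\setminus\{A_0\})$, and $f_A(V)\le\nu(A)$ for the other members. So $\sum_{A\in\mathcal C}f_A(V)\le2\nu(\mathcal C\setminus\{A_0\})$. The map $g_V$ guesses at most one member of each class correctly. Taking $A_0$ to be that member, if there is one, gives
\[
\sum_Af_A(V)\le2\nu\{A:g_V(A\setminus V)\ne A\}.
\]
By Lemma~\ref{lem:decode}, $\sum_A\E f_A(W_z)\le2(e^{z\kappa}-1)$. Together with \eqref{eq:step1} and \eqref{eq:step2}, this yields
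\[
\sum_A\nu(A)\norm{\rho_A-\sigma_A}\le2\int_0^\infty e^{-z}(e^{z\kappa}-1)\,dz=\frac{2\kappa}{1-\kappa}.
\]
The last expression is at most $3\kappa$ if $\kappa\le1/3$. For larger $\kappa$, the bound $3\kappa$ follows from $\dist(\rho)\le1$. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
An exact fit requires control of the error in each individual share. The next lemma provides it.

\begin{lemma}\label{lem:list}
Let $u\in\mathbb{R}^X_+$, $t>0$, and $\beta=e^{t\kappa(u)}-1$. Let $\succ_0$ be a random order, and let $r_A(a)$ be the probability that $a$ is $\succ_0$-best in $A$. Let $\B\subseteq\A$, and let $\tau$ be a data set with $\tau_A\le u$ for $A\in\B$ and $\tau_A=r_A$ for $A\in\A\setminus\B$. Then there is a random type whose choice probabilities satisfy
\begin{equation}\label{eq:list}
\abs{\sigma_A(a)-\tau_A(a)}\le t\beta u(a)+(\beta+e^{-t})\max\{\tau_A(a),r_A(a)\}
\end{equation}
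for all $a\in A\in\A$.

Its preference ranks a random set $W$ above $X\setminus W$ and agrees with $\succ_0$ on $X\setminus W$. The set $W$ is independent of $\succ_0$ and distributed as in Lemma~\ref{lem:decode}. The ranking within $W$ can be chosen arbitrarily without changing any choice. From each $A\in\B$, the choice lies in $W$ with probability at least $1-\beta-e^{-t}$.
\end{lemma}

\begin{proof}
Draw standard exponentials $E_x$, independent of each other and of $\succ_0$. Let $W=\{x:E_x<tu(x)\}$. Say that a menu $B\in\B$ \emph{nominates} $a$ if $a$ minimizes $E_x/\tau_B(x)$ and the minimum is below $t$. This has probability $(1-e^{-t})\tau_B(a)$, and it implies $a\in W$. Sets outside $\B$ nominate nothing.

\emph{The type.} Given any menu $S$, put $G=g_W(S\setminus W)$. Call $a\in W$ \emph{active} if $G\cup\{a\}$ nominates $a$. At most one element of $G$ is active. Form a priority order on $X$ as follows. First come the active elements outside $G$, in a fixed order. Next comes the active element of $G$, if any. All other alternatives follow in the order $\succ_0$. Let $c(S)$ be the element of $S$ with the highest priority. The priority order depends on $S$ only through $S\setminus W$.

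Let $\succ$ be any preference as in the statement, and define $\Gamma(S)=\{x\in S:c(S)\succeq x\}$. Every $x\in S$ with $x\succ c(S)$ lies in $W$. This is clear if $c(S)\in W$. Otherwise $c(S)$ is the $\succ_0$-best element of $S$, and hence the $\succ$-best element of $S\setminus W$. So if $\Gamma(S)\subseteq T\subseteq S$, then $T\setminus W=S\setminus W$, and the two menus have the same priority order. It follows that $c(T)=c(S)$ and $\Gamma(T)=\Gamma(S)$. Thus $(\succ,\Gamma)$ is a type, and it chooses $c$.

\emph{Choice probabilities.} Fix $a\in A\in\A$, and let $G=g_W(A\setminus W)$. Define three events:
\begin{align*}
C&=\{a\text{ is active and }c(A)=a\},\\
N&=\{A\text{ nominates }a\},\\
F&=\{a\in W\text{ and }G\setminus\{a\}\ne A\setminus\{a\}\}.
\end{align*}
We claim that $C$ and $N$ coincide outside $F$. If $a\notin W$, both fail. If $a\in W$ and $F$ fails, then $G\cup\{a\}=A$, so $a$ is active exactly on $N$. Suppose that $a$ is active. If $a\in G$, then $G=A$, and $a$ is the only active element of $A$. If $a\notin G$, then $a$ is the only element of $A$ outside $G$. In both cases $c(A)=a$, which proves the claim. By Lemma~\ref{lem:decode},
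\[
\abs{\Prob(C)-\Prob(N)}\le\Prob(F)\le t\beta u(a).
\]

Let $q$ be the probability that no element of $A$ is active. Activity does not depend on $\succ_0$, so
\[
\sigma_A(a)=\Prob(C)+q\,r_A(a).
\]
When $G=A$, the menu $A$ contains an active element if and only if it nominates something. Therefore, if $A\in\B$, then $q\le\beta+e^{-t}$ and $\Prob(N)=(1-e^{-t})\tau_A(a)$. If $A\notin\B$, then $q\ge1-\beta$ and $\Prob(N)=0$. Both cases give \eqref{eq:list}. The bound on $q$ also gives the last claim of the lemma.
\end{proof}

To prove the theorem, take $\B=\A$, $u=2\bar\rho$, and $t=\ln(4K)$. Let $\succ_0$ be the logit order, which ranks by increasing $E'_x/\bar\rho(x)$ for new independent standard exponentials $E'_x$. Since $\bar\rho(A)\ge1$ for $A\in\A$, we have $r_A(a)=\bar\rho(a)/\bar\rho(A)\le\bar\rho(a)$.

By \eqref{eq:cond}, $t\kappa(u)=2t\kappa\le1/(8Kt)<0.1$. Hence $\beta\le1.1/(8Kt)$. Since $(t+1)/t<1.8$,
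\begin{equation}\label{eq:small}
(t+1)\beta+e^{-t}\le\frac1{4K}+\frac1{4K}=\frac1{2K}.
\end{equation}

Let $\mathcal E$ be the set of vectors $e=(e_A(a))_{a\in A\in\A}$ such that $e_A(A)=0$ and $\abs{e_A(a)}\le\bar\rho(a)/K$. This set is compact, convex, and symmetric. For $e\in\mathcal E$, the bound on the spread ensures that $\tau=\rho+e$ is a data set, and $\tau_A\le u$. By \eqref{eq:list} and \eqref{eq:small}, the $\sigma$ constructed for this $\tau$ satisfies $\tau-\sigma\in\mathcal E$.

Let $\mathcal C$ be any compact convex set that contains all the $\sigma$ so constructed. We have shown that $\rho+\mathcal E\subseteq\mathcal C+\mathcal E$. We now cancel $\mathcal E$, as in \citet{Radstrom}. For every vector $w$,
\[
w\cdot\rho+\max_{e\in\mathcal E}w\cdot e\le\max_{\sigma\in\mathcal C}w\cdot\sigma+\max_{e\in\mathcal E}w\cdot e.
\]
So no hyperplane strictly separates $\rho$ from $\mathcal C$, and
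\begin{equation}\label{eq:cancel}
\rho\in\mathcal C.
\end{equation}
Taking $\mathcal C=\R$ proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:id}}
We keep the notation of the previous proof and apply \eqref{eq:cancel} to smaller sets $\mathcal C$.

\emph{Proof of (i).} Let $V_0$ be the set of alternatives that are best in some observed menu under the logit order. Draw $\succ^\circ$ independently from $\pi^\circ$. Replace $\succ_0$ by the order that puts $V_0$ on top in the logit order and ranks the rest by $\succ^\circ$. This does not change $r_A$ for any $A\in\A$. Rank $W$ in a fixed order.

The resulting preference is $\succ^\circ$ with $V=W\cup V_0$ moved to the top. Its distribution $\pi$ does not depend on $\tau$. Apply \eqref{eq:cancel} to the set of data generated by RAUMs with this $\pi$. It follows that $\pi$ is in the identified set.

We have $\Prob(a\in W)\le2t\bar\rho(a)$. If $a\in V_0$, then either $E'_a/\bar\rho(a)\le\ln M$, or $a$ is the minimizer in some observed menu with a minimum above $\ln M$. Hence
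\[
\Prob(a\in V_0)\le\bar\rho(a)\ln M+\sum_{A\in\A:\,a\in A}\frac{\bar\rho(a)}{\bar\rho(A)}e^{-\bar\rho(A)\ln M}\le\bar\rho(a)(\ln M+1).
\]
Thus $\Prob(a\in V)\le\lambda\bar\rho(a)$. If $\succ^\circ$ always ranks $b$ first, then $a\succ b$ requires $a\in V$. If it always ranks $a$ first, then $b\succ a$ requires $b\in V$. Convexity of the identified set gives the interval.

\emph{Proof of (ii).} First, rank $c(A)$ at the top of $W$ whenever it lies in $W$. A mistake then requires $c(A)\notin W$. By Lemma~\ref{lem:list} and \eqref{eq:small}, $m_A\le1/(2K)$.

Second, rank $c(A)$ at the bottom of $W$ whenever it lies in $W$. A mistake then occurs whenever $\abs{A\cap W}\ge2$. Put $s=tu(A)\ge2t$. By hypothesis, $tu(a)\le1$ for $a\in A$, so
\[
\Prob(\abs{A\cap W}\le1)=e^{-s}\Big(1+\sum_{a\in A}(e^{tu(a)}-1)\Big)\le e^{-s}(1+2s)\le\frac{1+4\ln(4K)}{16K^2}\le\frac1{2K}.
\]
Here $m_A\ge1-1/(2K)$.

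Both bounds hold for every $\tau$. Apply \eqref{eq:cancel} to the data generated by RAUMs that satisfy the first bound, and then to the data generated by those that satisfy the second. Convexity gives the interval. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
For a given RAUM, let $\ell^\succ(A)$ be the probability under $\sigma^\succ_A$ of choosing outside the designated half of $A$. Suppose that the $\succ$-best alternative $x$ lies in $X_i$, that $x\in T$, and that the designated half of $T$ is $X_{1-i}$. By Lemma~\ref{lem:ram}, $\sigma^\succ_T(X_{1-i})\le\sigma^\succ_{T\setminus\{x\}}(X_{1-i})$. The designated half of $T\setminus\{x\}$ is $X_i$. Therefore
\begin{equation}\label{eq:pair}
\ell^\succ(T)+\ell^\succ(T\setminus\{x\})\ge1.
\end{equation}

\emph{Proof of (i).} Let the RAUM be within $\varepsilon$ of the parity data in every menu of $\A_d$. Then $\sum_\succ\pi(\succ)\ell^\succ(A)\le\varepsilon$ for all $A\in\A_d$. Choose $i$ so that at least half of the DMs have their best alternative in $X_i$. Choose $r\in\{d-1,d\}$ so that menus omitting $r-1$ alternatives have designated half $X_{1-i}$.

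For each of these DMs, \eqref{eq:pair} applies to $\binom{n-1}{r-1}$ disjoint pairs of menus. These menus omit $r-1$ or $r$ alternatives, and there are $\binom n{r-1}+\binom nr=\binom{n+1}r$ such menus in all. Hence $\varepsilon\binom{n+1}r\ge\frac12\binom{n-1}{r-1}$. Since $d/2\le r\le n/4$,
\[
\varepsilon\ge\frac{r(n+1-r)}{2n(n+1)}\ge\frac{3d}{16n}.
\]
Finally, $\kappa\le4d/n$.

\emph{Proof of (ii).} Mix the parity data on $\A_*$ with uniform choice, putting weight $1/(3n)$ on the latter. All shares lie between $1/(3n^2)$ and $4/n$. So the spread is at most $K=12n$, and $\kappa\le8/n=96/K$. In these data, the probabilities of choosing outside the designated half sum to at most $2/3$ over the $2n$ menus. In any RAUM they sum to at least $1$. To see this, apply \eqref{eq:pair} with $T=X$ when the best alternative is in $X_1$, and with $T=X\setminus\{x_1\}$ when it is in $X_0$. \qed

\subsection{Proof of Theorem~\ref{thm:local}}
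Let $\upsilon_A$ be the uniform distribution on $A$. The next lemma lets us correct small errors in menus of any size.

\begin{lemma}\label{lem:box}
On any design, a data set $\rho$ with $\abs{\rho_A(a)-1/\abs A}\le1/(4\abs A)$ for all $a\in A\in\A$ is rationalized by a RAUM.
\end{lemma}
\begin{proof}
Extend $\rho$ to unobserved menus by $\upsilon_A$. Put $v_A(a)=4(\abs A\rho_A(a)-1)\in[-1,1]$, so that $v_A(A)=0$. Draw a uniform preference and an independent uniform parity. Consider a menu $A$ whose size $s\ge2$ has that parity, and let $\{a,b\}$ be its two best elements. Independently across menus, let the DM choose $a$ with probability
\[
\frac12+\frac{s-1}{4s}\big(v_A(a)-v_A(b)\big)\in[0,1],
\]
and $b$ otherwise. In all other menus she chooses the best element.

Let $\Gamma(A)$ be $A$ without its best element if the second best is chosen, and let $\Gamma(A)=A$ otherwise. This is an attention filter, because removing one element changes the parity.

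Given that the parity of $A$ is drawn, the pair $\{a,b\}$ is uniform, and $a$ is chosen with probability
\[
\frac2{s(s-1)}\sum_{b\in A\setminus\{a\}}\Big[\frac12+\frac{s-1}{4s}\big(v_A(a)-v_A(b)\big)\Big]=\frac1s+\frac{v_A(a)}{2s}.
\]
Given the other parity, the probability is $1/s$. The average of the two is $\rho_A(a)$.
\end{proof}

Fix an integer $L\ge\max\{2,5/\varepsilon\}$, and let $k=L^3$. Split $X$ into blocks $X_0,\dots,X_{k-1}$ whose sizes differ by at most one. Let $j(A)=\abs A\bmod k$. Call $A$ \emph{balanced} if it contains at least $n/(4k)$ elements of every block. Let $\tau_A$ be uniform on $A\cap X_{j(A)}$ if $A$ is balanced, and let $\tau_A=\upsilon_A$ otherwise. Define
\[
\rho_A=(1-1/k)\tau_A+(1/k)\upsilon_A.
\]

\emph{Proof of (i).} A binomial variable with parameters $m$ and $1/2$ falls in a given residue class modulo $k$ with probability at most $1/k+1/\sqrt m$. Indeed, the upper level sets of its mass function are intervals, an interval of $h$ integers contains at most $h/k+1$ members of the class, and the largest mass is at most $1/\sqrt m$.

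Draw $A$ uniformly from all subsets of $X$, and let the empty set contribute zero to the expectations below. Fix $\succ$, and let $H$ consist of its $m=L^2$ best alternatives. By Lemma~\ref{lem:ram},
\[
\sigma^\succ_A(X_{j(A)})\le\Char{X_{j(A)}\cap H\ne\emptyset}+\sum_{a\in A\setminus H}\sigma^\succ_{A\setminus H}(a)\Char{a\in X_{j(A)}}.
\]
The first term has expectation at most $m(1/k+1/\sqrt n)$. Conditional on $A\setminus H$, the size of $A\cap H$ is binomial, so the second term has expectation at most $1/k+1/\sqrt m$. Averaging over $\succ$ shows that every RAUM satisfies
\[
\E\,\sigma_A(X_{j(A)})\le\frac3L+\frac{L^2}{\sqrt n}.
\]
As $n\to\infty$, the fraction of balanced menus tends to one. So $\E\,\rho_A(X_{j(A)})\ge1-1/k-o(1)$. The average distance is at least the difference between these two expectations. For large $n$, this exceeds $1-5/L\ge1-\varepsilon$.

\emph{Proof of (ii).} Put $t=\ln(32k^2)$, and choose $\gamma>0$ such that
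\[
(t+1)(e^{4kt\gamma}-1)\le\frac1{32k^2}.
\]
Let $\A$ have dimension at most $\gamma n$. Apply Lemma~\ref{lem:list} with $u\equiv4k/n$, a uniform order $\succ_0$, and the balanced menus of $\A$ as $\B$. Then $\kappa(u)\le4k\gamma$. Each of $u(a)$, $\tau_A(a)$, and $r_A(a)$ is at most $4k/\abs A$. So we obtain $\sigma\in\R$ with
\[
\abs{\sigma_A(a)-\tau_A(a)}\le\frac{4k}{\abs A}\big((t+1)\beta+e^{-t}\big)\le\frac1{4k\abs A}.
\]
By Lemma~\ref{lem:box}, $\sigma'=\upsilon+(k-1)(\tau-\sigma)$ belongs to $\R$. On $\A$ we have $\rho=(1-1/k)\sigma+(1/k)\sigma'$, so $\rho\in\R$. \qed

\subsection{Proofs of Proposition~\ref{prop:ind} and Corollary~\ref{cor:table}}
\emph{Proof of (i).} There is a set $F$ of at most $M-1$ alternatives such that the sets $A\cap F$, $A\in\A$, are distinct \citep{Bondy}. To find one, keep adding an element that distinguishes two menus not yet distinguished. Each addition increases the number of distinct intersections.

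Fix an order that ranks $F$ last, and draw $c(A)$ from $\rho_A$ for each $A$. If $c(A)\notin F$, then $H_A\cap F=\emptyset$, so $A$ shadows no menu. By Lemma~\ref{lem:extend}, a type with the fixed order chooses $c(A)$ in all such menus. The resulting RAM is within $\rho_A(F)\le(M-1)\delta$ of $\rho_A$.

\emph{Proof of (ii).} The bound on $\dist$ follows from Theorem~\ref{thm:approx} and $\kappa\le8/n$. Suppose that a RAUM with a common attention rule $\mu$ is within $\varepsilon$ of the parity data on $\A_*$. Draw independently $\succ$ from $\pi$, $D$ from $\mu(\cdot|X)$, and $D'$ from $\mu(\cdot|X\setminus\{x_1\})$. Let $a$ and $b$ be the best elements of $D$ and $D'$. Then $\Prob(a\notin X_0)\le\varepsilon$ and $\Prob(b\notin X_1)\le\varepsilon$.

For every $x$, set-monotonicity gives
\[
\Prob(x\notin D,\;a\in X_0)\le\sigma_{X\setminus\{x\}}(X_0)\le\varepsilon.
\]
So $\Prob(x\notin D)\le2\varepsilon$. In the same way, $\Prob(x\notin D')\le2\varepsilon$ for $x\ne x_1$.

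Now $a$ is independent of $D'$, and $b$ is independent of $D$. Therefore, with probability at least $1-6\varepsilon$, we have both $a\in X_0\cap D'$ and $b\in X_1\cap D$. On this event $a\ne b$, $a\succ b$, and $b\succ a$, which is impossible. Hence $\varepsilon\ge1/6$. \qed

\emph{Proof of Corollary~\ref{cor:table}.} The lower bounds for RAUM and for the intermediate models follow from Theorem~\ref{thm:approx} and Proposition~\ref{prop:ind}(i). Data on a single menu always fit RUM.

For the upper bounds, let $n$ be the smallest multiple of $4$ with $n\ge4/\delta$, so that $8\le n\le4+4/\delta$. Use the parity data. For RAUM, apply Theorem~\ref{thm:sharp}(i) with $d=n/4$, and note that there are at most $2^n$ menus. For the intermediate models, apply Proposition~\ref{prop:ind}(ii). For RUM, take the two menus $X$ and $X\setminus\{x_1\}$. Every RUM satisfies $\sigma_X(X_0)\le\sigma_{X\setminus\{x_1\}}(X_0)$, whereas the data give these two probabilities the values $1$ and $0$. So the distance is at least $1/2$. \qed

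\end{document}
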